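\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\sd}{\mathsf d}
\newcommand{\sL}{\mathsf L}
\newcommand{\sK}{\mathsf K}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{[\![#1]\!]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The sharp noise threshold for a boundary droplet]{The sharp noise threshold for a boundary droplet in the mass-conserving stochastic Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
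We consider a small droplet attached to the boundary of a planar domain. It evolves by the mass-conserving Allen--Cahn equation with interface width $\eps$ and additive noise of amplitude $\alpha$, white in time and smooth in space. Antonopoulou, Bates, Bl\"omker and Karali proved that the manifold of droplets is stable for polynomial times when $\alpha^2\le\eps^{p}$ with $p>8$. We prove stability in $L^2$ and $H^1_\eps$, for times $\exp(\eps^{-c})$, whenever $\alpha^2\ll\eps^{1/2}$, and we show that this condition is sharp. At the threshold the mass constraint turns the noise into a deterministic nonlocal force on the interface. We compute this force and derive the resulting motion of the droplet.
\end{abstract}
\maketitle

\noindent\textbf{Keywords:} {\small stochastic Allen--Cahn equation, mass conservation, droplet, stochastic stability, noise-induced drift, invariant manifold.}

\section{Introduction}

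\subsection{The problem}
Let $\Omega\subset\mathbb R^2$ be a bounded smooth domain with connected boundary. Let $\delta>0$ be small and fixed, and put $D=\delta^{-1}\Omega$. For $f(u)=u^3-u$ and $0<\eps\ll1$ we study
\begin{equation}\label{spde}
\begin{gathered}
dw=\mathcal L^\eps(w)\,dt+dW\ \text{ in }D,\qquad \partial_nw=0\ \text{ on }\partial D,\qquad \int_Dw=|D|-\pi,\\
\mathcal L^\eps(w)=\eps^2\Delta w-f(w)+\lambda,\qquad \lambda=\frac1{|D|}\int_Df(w).
\end{gathered}
\end{equation}
For data in $L^2$ the standard monotonicity method gives a unique global variational solution. The prescribed mass is that of a half-disc of radius one, in which $w\approx-1$, surrounded by the phase $w\approx1$.

The deterministic equation goes back to Rubinstein and Sternberg \cite{RS}. Its convergence to volume-preserving curvature flow was proved in \cite{CHL}. Alikakos, Chen and Fusco \cite{ACF} built an approximately invariant manifold $\CM$ of boundary droplets, and Bates and Jin \cite{BJ} found an invariant manifold near it.

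The closest earlier work is that of Antonopoulou, Bates, Bl\"omker and Karali \cite{ABBK}. Let $\eta_0$ be the trace of the covariance of $W$. Their Theorem 3.4 keeps the solution within $\CO(\eps^{k-2})$ of $\CM$ in $L^2$, for polynomial times, if $k>5$ and $\eta_0\le C\eps^{2k-2+\tilde k}$ with $\tilde k>0$. In particular it needs $\eta_0\ll\eps^8$. Their Theorem 3.11 is an $H^1$ version, and their Remark 2.12 leaves much larger noise as an open problem. The same method was applied to interior droplets and to kinks in \cite{BS,SB}. Funaki and Yokoyama \cite{FY} obtained a sharp interface limit for the mass-conserving equation. They treat interior interfaces, finite times, and noise that is constant in space and mollified in time. For the equation without mass constraint see \cite{XZ} and its references. We know of no improvement of the range of \cite{ABBK} for boundary droplets.

\subsection{Assumptions on the noise}
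We take $W=\alpha W_0+W_1$, where $\alpha\ge0$ may depend on $\eps$.
\begin{itemize}
\item[(N1)] $W_0=\sum_j\beta_je_j$ with independent Brownian motions $\beta_j$. The functions $e_j$ do not depend on $\eps$, and $\int_De_j=0$, $\partial_ne_j=0$, $\sum_j\|e_j\|_{H^4}^2<\infty$.
\item[(N2)] $W_1$ is an $L^2$-valued Wiener process of spatial mean zero, for the same filtration, whose covariance has trace at most $\eps^{9/2}$.
\end{itemize}
The main case is $W_1=0$, in which $\eta_0$ is a constant multiple of $\alpha^2$. The term $W_1$ is there so that every noise in the stability theorems of \cite{ABBK} is admissible. We write
\[
q(x,x')=\sum_je_j(x)e_j(x'),\qquad \gamma=\frac{\alpha^4}{\eps},\qquad \tau=\eps^2t .
\]

\subsection{The droplet}
Let $s$ be arclength on $\partial D$ and $n$ the signed distance to $\partial D$, positive inside. For small $\delta$ these are coordinates on $|n|\le3$, and the metric is $\CO(\delta)$-close to $ds^2+dn^2$ with all derivatives. Around a boundary point $\xi$ we set $s=\xi+r\cos\theta$, $n=r\sin\theta$.

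Functions of $\theta\in[0,\pi]$ are extended to even $2\pi$-periodic functions. We write $|\cdot|_a$ for the $C^a$ norm of the extension and $\hat h_j=\frac2\pi\int_0^\pi h\cos j\theta\,d\theta$. For $h$ small in $C^1$ let
\[
\Gamma(\xi,h)=\{r=1+h(\theta),\ 0\le\theta\le\pi\}.
\]
This curve meets $\partial D$ orthogonally. Letting $\theta$ run over the whole circle gives a closed curve. Let $d_\Gamma$ be the signed distance to it, positive outside, and let $\chi_\Gamma=\operatorname{sgn}d_\Gamma$. We denote by $A$ the area enclosed by $\Gamma$ in $D$, by $|\Gamma|$ its length, by $\kappa$ its curvature (positive for a half-disc), and by $\av{\cdot}$ the average over $\Gamma$. Finally $U(z)=\tanh(z/\sqrt2)$.

The following summarizes the construction in \cite[Section 2, Theorem 2.5]{ACF}; see also \cite[Sections 1.3 and 4]{ABBK}.

\begin{lemma}\label{acf}
For small fixed $\delta$ and small $\eps$ there are functions $u(\xi)$ and numbers $c^\eps(\xi)$, smooth in $\xi\in\partial D$, with the following properties. Each $u(\xi)$ satisfies the boundary and mass conditions in \eqref{spde}, and
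\[
\mathcal L^\eps(u)=\eps^2c^\eps\,\partial_\xi u+\CO_{L^\infty}(\eps^2),\qquad
u(\xi)=U(d_\Gamma/\eps)+\CO_{L^\infty}(\eps),
\]
where $\Gamma=\Gamma(\xi,h)$ for some $h$ with $|h|_{2.5}\le C\delta$.
\end{lemma}

\subsection{The manifold}
Put $\CM=\{u(\xi):\xi\in\partial D\}$. We write $\|\cdot\|$ for the $L^2$ norm, and
\[
\|v\|_{H^1_\eps}^2=\eps^2\|\nabla v\|^2+\|v\|^2,\qquad
\|v\|_{\ul}=\sup_{x_0\in D}\eps^{-1}\|v\|_{L^2(D\cap B_\eps(x_0))}.
\]

We choose parameters in the following order: a small $\rho>0$ depending only on $\Omega$, then $\delta\le\rho^3$, then a small $\gamma_0\le1$, and last a small $\eps$. Constants $C,c$ depend only on $\Omega$. Constants $C_*,c_*$, and those in $\CO(\cdot)$ when the argument is a power of $\eps$, may also depend on $\rho$, $\delta$, the $e_j$, and the constant $C_0$ below. None depends on $\eps$, on time, or on $\alpha$ as long as $\gamma\le\gamma_0$.

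Let $V$ be the outward normal velocity in the slow time $\tau$. We shall show that the interface follows the flow
\begin{equation}\label{eff}
V=-\kappa+\av\kappa-\gamma\big(\CD_\Gamma-\av{\CD_\Gamma}\big),\qquad
\CD_\Gamma(x)=\frac{\mathfrak c}{|D|}\int_D\chi_\Gamma(x')\,q(x,x')^2\,dx' .
\end{equation}
Here $\mathfrak c>1$ is the universal constant defined in \eqref{const}. This flow has its own manifold of droplets.

\begin{proposition}\label{inv}
For $\gamma\le\gamma_0$ there is a map $\xi\mapsto H_\gamma(\xi)$ such that the curves $\Gamma_\gamma(\xi)=\Gamma(\xi,H_\gamma(\xi))$ enclose area $\pi/2$ and solve \eqref{eff} when $\dot\xi=c_\gamma(\xi):=\widehat{H_\gamma(\xi)}_1$. Moreover
\[
|H_\gamma|_{2.5}\le C\delta+C_*\gamma,\quad |H_\gamma(\xi)-H_\gamma(\xi')|_{1.2}\le C\rho|\xi-\xi'|,\quad |H_\gamma-H_0|_{1.2}\le C_*\gamma .
\]
\end{proposition}

\subsection{Main results}
Let $T_\eps=\exp(\eps^{-1/1000})$. In the three theorems $\delta$ is small and fixed, $\alpha^4\le\gamma_0\eps$, and $\eps$ is sufficiently small. Each conclusion holds with probability at least $1-1/T_\eps$.

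\begin{theorem}[Stability]\label{A}
If $d_{L^2}(w(0),\CM)\le\eps^2$, then
\[
\sup_{0\le t\le T_\eps}d_{L^2}(w(t),\CM)\le C_*\Big(\frac{\alpha^2}{\eps^{1/2}}+\eps^{1/30}\Big).
\]
If $W_1=0$, the same bound holds for the $H^1_\eps$ distance when $1\le t\le T_\eps$.
\end{theorem}

\begin{theorem}[Optimality]\label{B}
There are a smooth function $e$ as in {\rm(N1)} and a point $\xi_*\in\partial D$ such that, for $W=\alpha\beta e$ and $w(0)=u(\xi_*)$,
\[
d_{L^2}\big(w(\eps^{-2}),\CM\big)\ge c_*\frac{\alpha^2}{\eps^{1/2}}-C_*\eps^{1/30}.
\]
\end{theorem}

Thus the distance to $\CM$ tends to zero, uniformly up to time $T_\eps$, when $\eta_0=o(\eps^{1/2})$. This condition cannot be replaced by $\eta_0\le c\,\eps^{1/2}$, however small $c$ is. Both theorems follow from a description of the motion that does not use Lemma \ref{acf}.

\begin{theorem}[Dynamics]\label{C}
Let $|h_0|_{2.5}\le\rho^2$ and $\|w(0)-U(d_{\Gamma(\xi_0,h_0)}/\eps)\|_{\ul}\le C_0\eps$. Then there are $\xi(\tau)$ and $h(\tau)$, starting from $\xi_0$ and $h_0$, such that for all $t\le T_\eps$
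\begin{gather*}
\|w(t)-\chi_{\Gamma(\xi(\tau),h(\tau))}\|\le C_*\eps^{1/5},\\
|h-H_\gamma(\xi)|_{1.2}+|\dot\xi-c_\gamma(\xi)|\le Ce^{-\tau/2}|h_0-H_\gamma(\xi_0)|_{1.2}+C_*\eps^{1/5}.
\end{gather*}
\end{theorem}

For the very small noise of \cite{ABBK}, the tube obtained there is thinner than ours, and we do not recover it. Our gain is in the size of the noise and the length of time.

The proof does not linearize around $\CM$, since for our noise the interface wanders by much more than its width. Instead we linearize around a profile attached to a freely moving curve, using the signed distance as in \cite{dMS}. The curve is steered by a feedback term, a pointwise version of the phase adaptation in \cite{KS}. The linearized problem then has a spectral gap of order $1$ in place of $\eps^2$. The noise in the equation for the curve is handled by Young integration \cite{Y}, in the mild form of \cite{GLT}. Noise-induced corrections to the speed of fronts are known in other settings, see \cite{HH}; the one in \eqref{eff} is created by the mass constraint.

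Section 2 derives the equation of the curve. Section 3 proves the theorems. Section 4 contains three estimates used along the way. Decimal exponents are chosen for ease of checking and are not optimal.

\section{Stochastic dynamics}

\subsection{The noisy profile}
Define $Z,Z_1,\mu$, all vanishing at $t=0$, by
\[
dZ=-2Z\,dt+\alpha\,dW_0,\qquad dZ_1=(\eps^2\Delta-2)Z_1\,dt+dW_1,\qquad \mu_t=-2\mu+\lambda ,
\]
with Neumann conditions for $Z_1$. Put $b=Z+\mu$ and $y=w-b-Z_1$. Then $\partial_ny=\partial_nb=0$ and
\begin{equation}\label{y}
y_t=\eps^2\Delta y-f(y+b+Z_1)+2b+2Z_1+\eps^2\Delta Z .
\end{equation}
For each fixed $x$ we look for an approximate front $\Phi(z,x,t)$, with speed $\nu(x,t)$, of
\begin{equation}\label{front}
\Phi_t+\nu\Phi_z=\Phi_{zz}-f(\Phi+b)+2b=\Phi_{zz}-f(\Phi)+3(1-\Phi^2)b-3\Phi b^2-b^3 .
\end{equation}

Let $\sL=-\partial_z^2+f'(U)$. Its kernel is spanned by $U'$, and the rest of its spectrum lies in $[3/2,\infty)$. Hence $e^{-t\sL}$ decays exponentially in the supremum norm on functions orthogonal to $U'$ \cite[Section 5.4]{H}. Let $\mathcal X$ be the algebra of smooth bounded functions all of whose derivatives are $\CO(e^{-|z|/2})$. Write $\psi_t=-\sL\psi$ as $(\partial_t-\partial_z^2+2)\psi=3(1-U^2)\psi$ and differentiate Duhamel's formula. This shows that the exponential decay holds in every seminorm of $\mathcal X$.

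Since $3(1-U^2)=3\sqrt2\,U'$, the linear term in \eqref{front} only translates the front. We set $\Phi=U+\phi_2+\phi_3+\phi_4$ and $\nu=3\sqrt2\,b+\nu_3$, where $\phi_j=0$ at $t=0$ and
\begin{align*}
(\partial_t+\sL)\phi_2&=-3Ub^2,\\
(\partial_t+\sL)\phi_3&=-\nu_3U'-3\sqrt2\,b\phi_2'-6Ub\phi_2-b^3,\\
(\partial_t+\sL)\phi_4&=-3\sqrt2\,b\phi_3'-6Ub\phi_3-3b^2\phi_2-3U\phi_2^2 .
\end{align*}
The functions $\phi_2,\phi_3,\phi_4$ are odd, even and odd in $z$. So the first and third right-hand sides are orthogonal to $U'$, and we choose $\nu_3$ so that the second is too. Using $U''=-\sqrt2\,UU'$ and $\|U'\|^2=2\sqrt2/3$ gives
\begin{equation}\label{T}
\nu_3=\CT(b):=\frac3{2\sqrt2}\big(36\,b\,(k*b^2)-2b^3\big),\qquad k(s)=(e^{-s\sL}U,UU'),
\end{equation}
where $*$ is convolution over $[0,t]$. The kernel $k$ decays exponentially.

Let $\sK\psi(t)=\int_0^te^{-2(t-s)}\psi(s)\,ds$. If $\|b\|_{C^2(\bar D)}\le\bar b\le1$ up to time $t$, the construction gives the following, uniformly in $t$.
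\begin{itemize}
\item[(P1)] $(\Phi,\nu)$ solves \eqref{front} up to a uniform error $C\bar b^5$.
\item[(P2)] $\phi_j$ and its $x$-derivatives up to order two are $\CO(\bar b^j)$ in $\mathcal X$. The $x$-derivative of $\Phi$ normal to $\partial D$ vanishes.
\item[(P3)] $\phi_2=-3\operatorname{sgn}(z)\,\sK(b^2)+\CO(\bar b^2e^{-|z|/2})$.
\end{itemize}
For (P3), let $z\to\pm\infty$ in the equation for $\phi_2$.

The drift in \eqref{eff} comes from the following processes, where $\CT'$ is the derivative of $\CT$:
\[
\bar S(x)=\tfrac18\alpha^2q(x,x),\qquad S=\sK(Z^2)-\bar S,\qquad
J(x,x',\cdot)=\CT'(Z(x,\cdot))\,[S(x',\cdot)].
\]

\begin{lemma}\label{mean}
As $t\to\infty$, $\mathbb ES\to0$ and $\mathbb EJ\to\bar J:=\frac13\mathfrak c\,\alpha^4q(x,x')^2$, where
\begin{equation}\label{const}
\mathfrak c=\frac9{16\sqrt2}\Big(\int_0^\infty k(s)\big(36e^{-2s}-18e^{-4s}\big)\,ds-1\Big)>1 .
\end{equation}
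\end{lemma}

\begin{proof}
We may replace $Z$ by the stationary process, whose covariance is $\frac14\alpha^2q(x,x')e^{-2|t-t'|}$. Then $\mathbb ES=0$. By Wick's formula,
\[
\mathbb E\,Z(x,t_1)Z(x,t_2)S(x',t_3)=\frac{\alpha^4q(x,x')^2}8\int_0^\infty e^{-2\sigma-2|t_1-t_3+\sigma|-2|t_2-t_3+\sigma|}\,d\sigma .
\]
For $(t_1,t_2,t_3)=(-s,-s,0)$, $(0,-s,-s)$ and $(0,0,0)$ the integral equals $\frac23e^{-2s}-\frac12e^{-4s}$, $\frac16e^{-2s}$ and $\frac16$, respectively. Inserting these in
\[
J=\tfrac3{2\sqrt2}\big(36\,S\,(k*Z^2)+72\,Z\,(k*(ZS))-6Z^2S\big)
\]
gives the formula for $\bar J$.

On $z>0$ we have $\sL U=2U^3\le2U$. The maximum principle for odd solutions gives $e^{-s\sL}U\ge e^{-2s}U$ there, so $k(s)\ge\frac23e^{-2s}$. The bracket in \eqref{const} is therefore at least $\frac23(9-3)-1=3$.
\end{proof}

We call a Banach-space-valued function $F$ of the slow time \emph{negligible} if
\[
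\Big\|\int_\tau^{\tau'}F\Big\|\le C_*\eps^{0.22}|\tau'-\tau|^{0.51}\qquad\text{for }|\tau'-\tau|\le1 .
\]
Since $0.51+0.495>1$, Young's inequality \cite{Y} applies. For negligible $F$, an operator-valued function $B$ and an interval $I$ of length $l\le1$, it gives
\begin{equation}\label{young}
\Big\|\int_IBF\Big\|\le C_*\eps^{0.22}\,l^{0.51}\Big(\sup_I\|B\|+l^{0.495}[B]_{C^{0.495}(I)}\Big).
\end{equation}
So multiplication by a bounded $0.495$-H\"older coefficient preserves negligibility.

By Lemma \ref{gauss}, with probability at least $1-1/T_\eps$ the following hold up to time $T_\eps$:
\begin{gather}
\|Z\|_{H^4}\le C_*\eps^{0.249},\qquad \eps^{-1}\|Z_1\|+\eps^{-1/3}\|Z_1\|_{L^6}\le C_*\eps^{1.249},\label{G1}\\
Z/\eps,\ S/\eps,\ \CT(Z)/\eps\ \text{ and }\ (J-\bar J)/\eps\ \text{ are negligible}.\label{G2}
\end{gather}
In \eqref{G2} the norm is that of $C^1(\bar D)$, and of $C(\bar D_{x'};C^1(\bar D_x))$ for the last process. Throughout Sections 2 and 3 we work on this event, so all further arguments are pathwise.

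\subsection{The exact equation of the interface}
For a moving curve $\Gamma(\xi(\tau),h(\tau))$ we have
\begin{equation}\label{geom}
h_\tau=mV-\dot\xi\Big(\cos\theta+\frac{h'\sin\theta}{1+h}\Big),\qquad -m\kappa=\mathsf a\,h''+\mathsf b .
\end{equation}
Here $m,\mathsf a,\mathsf b$ are smooth functions of $(\xi,\theta,h,h')$. They differ by $\CO(\delta)$, with all derivatives, from their values for a flat boundary. With $r=1+h$, those values are
\[
m=\frac{\sqrt{r^2+h'^2}}r,\qquad \mathsf a=\frac1{r^2+h'^2},\qquad \mathsf b=-\frac{r^2+2h'^2}{r(r^2+h'^2)} .
\]

Let $\CA h=-h''-h+\hat h_0+\hat h_1\cos\theta$. Its eigenvalues on $1,\cos\theta,\cos2\theta,\cos3\theta,\dots$ are $1,1,3,8,\dots$. We use the standard heat semigroup and Schauder bounds \cite{L}. For $0\le a\le a'$,
\begin{equation}\label{L1}
|e^{-\tau\CA}\psi|_{a'}\le Ce^{-3\tau/4}\min\big\{\tau^{-(a'-a)/2}|\psi|_a,\ \tau^{-(a'+1/p)/2}\|\psi\|_{L^p}\big\}.
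\end{equation}
If $\mathcal IF(\tau)=\int_0^\tau e^{-(\tau-\sigma)\CA}F(\sigma)\,d\sigma$, $F_1$ is odd and $a\in\{0.2,\,0.99\}$, then
\begin{equation}\label{L2}
\begin{split}
|\mathcal I(\partial_\theta F_1+F_0)(\tau)|_{1+a}&\le C\sup_{\sigma\le\tau}e^{-(\tau-\sigma)/2}\big(|F_1(\sigma)|_a+|F_0(\sigma)|_0\big),\\
|\mathcal IF(\tau)|_{2.5}&\le C\sup_{\sigma\le\tau}|F(\sigma)|_{0.5}.
\end{split}
\end{equation}

Fix a smooth even cut-off $\zeta$, with $0\le\zeta\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, such that $\sqrt{1-\zeta^2}$ is smooth. Given a curve $\Gamma$, put
\[
\sd=\int_0^{d_\Gamma/\eps}\zeta(\eps^{1/2}s)\,ds,\qquad v=y-\Phi(\sd,x,t).
\]
Near $\Gamma$ we use the coordinates $(z,\theta)$, where $z=(r-1-h(\theta))/\eps$, and define
\[
\Pi v(\theta)=\int v(z,\theta)\,\zeta(\eps^{1/2}z)U'(z)\,dz,\qquad g=-\eps^{-1}\,\Theta*\Pi v .
\]
Here $\Theta$ is a standard even mollifier in $\theta$, supported in $[-\rho\eps,\rho\eps]$. Let $\omega_{x_0}(x)=e^{-\rho|x-x_0|/\eps}$, and let $x(\theta)$ be the point of $\Gamma$ with angle $\theta$. By the Cauchy--Schwarz inequality,
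\begin{equation}\label{gb}
|g(\theta)|+\eps|g'(\theta)|\le C_*\eps^{-2}\|\omega_{x(\theta)}v\|\le C_*\eps^{-1}\|v\|_{\ul}.
\end{equation}

We \emph{define} the interface as the solution, starting from $(\xi_0,h_0)$, of
\begin{equation}\label{exact}
V=-\kappa-\frac\nu\eps+g,\qquad \dot\xi=\hat h_1 .
\end{equation}
Note that $y$, $\Phi$ and $\nu$ are determined by $w$ and the noise alone. For fixed $\eps$ the forcing $g-\nu/\eps$ is continuous in time and Lipschitz from $(\xi,h)\in\mathbb R\times C^{1.5}$ to $C^{0.5}$. A contraction argument based on \eqref{L2} therefore gives a local solution with $h$ bounded in $C^{2.5}$. It can be continued as long as $|h|_{1.99}$ is small and $|h|_{2.5}$ is bounded.

On a given time interval let
\[
\tn h=\sup_\tau|h(\tau)|_{1.99}+\sup_{0<|\tau'-\tau|\le1}\frac{|h(\tau')-h(\tau)|_1}{|\tau'-\tau|^{0.495}} .
\]
Let $\tau^*\le\eps^2T_\eps$ be the supremum of the times up to which the solution exists and
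\begin{equation}\label{boot}
\tn h\le\rho,\qquad |\mu|\le\eps^{0.49},\qquad \|v\|_{\ul}\le\eps^{0.9}.
\end{equation}
These quantities are continuous in the final time, and $\tau^*>0$. Until Section 3.2 we work on $[0,\tau^*)$. There (P1)--(P3) hold with $\bar b=C_*\eps^{0.249}$.

\begin{lemma}\label{reg}
We have $|h|_{2.5}\le C_*\eps^{-1}$, $|h''|_0+|\kappa|_0\le C_*\eps^{-0.02}$ and $|h_\tau|_0+|V|_0\le C_*\eps^{-0.76}$.
\end{lemma}

\begin{proof}
By \eqref{gb}, $|g|_0\le C_*\eps^{-0.1}$ and $|g|_{0.5}\le C_*\eps^{-0.6}$. Also $\|\nu\|_{C^1}\le C_*\eps^{0.249}$. Hence $h_\tau+\CA h=(\mathsf a-1)h''+F$ with $|F|_{0.5}\le C_*\eps^{-1}$ and $|\mathsf a-1|_{0.5}\le C\rho$. Now \eqref{L2} gives the first bound. The second follows from $|h|_2\le C|h|_{1.99}^{50/51}|h|_{2.5}^{1/51}$, and the third from the equation.
\end{proof}

\subsection{The approximate equation of the interface}
The speed $\nu$ contains the unknown $\mu$. We determine it from the mass constraint. Put
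\[
P=A-\frac\pi2+\frac32\int_D\chi_\Gamma\bar S .
\]

\begin{lemma}\label{mass}
We have
\begin{equation}\label{mu}
|D|\,\mu=2P+3\int_D\chi_\Gamma S+\CO(\eps^{0.73}).
\end{equation}
Moreover $P=P_0+P_1$, where $|P_1|\le C_*\eps^{0.73}$, $\dot P_1$ is negligible, and
\[
|P_0|+\eps|\dot P_0|\le C_*(\alpha^2+\eps)e^{-c_*\tau/\eps}.
\]
In particular $|\mu|\le C_*\eps^{0.498}$.
\end{lemma}

\begin{proof}
Integrate $w=\Phi(\sd,x,t)+v+Z+\mu+Z_1$ over $D$. The functions $Z$ and $Z_1$ have mean zero, and $\int U(\sd)=|D|-2A+\CO(\eps)$. By (P2), (P3) and \eqref{boot},
\[
|D|-\pi=|D|-2A-3\int\chi_\Gamma\sK(b^2)+|D|\mu+\CO(\eps^{0.747}).
\]
Since $b^2=Z^2+\CO(\eps^{0.739})$, this is \eqref{mu}. At $t=0$ the error above is $\CO(\eps)$, so $|P(0)|\le C_*(\alpha^2+\eps)$.

By \eqref{exact} and Lemma \ref{reg},
\[
\dot P=\int_\Gamma V-3\int_\Gamma\bar SV=-\frac{3\sqrt2}\eps\Big(|\Gamma|\mu+\int_\Gamma Z\Big)+\CO(\eps^{-0.26}).
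\]
Inserting \eqref{mu} gives $\dot P=-\varpi P/\eps+F$, where $\varpi=6\sqrt2\,|\Gamma|/|D|\in[c_*,C_*]$ and
\[
F=-3\sqrt2\int_\Gamma\frac Z\eps-\frac{9\sqrt2\,|\Gamma|}{|D|}\int_D\chi_\Gamma\frac S\eps+\CO(\eps^{-0.27}).
\]
By \eqref{boot}, the length $|\Gamma|$ and the functionals $\int_\Gamma$ and $\int_D\chi_\Gamma$ on $C^1(\bar D)$ are $0.495$-H\"older in $\tau$. So the first two terms of $F$ are negligible, by \eqref{G2} and \eqref{young}. Consequently $|\int_IF|\le C_*\eps^{0.22}l^{0.51}$ on every interval $I$ of length $l\le\eps$.

Set $P_0=P(0)\exp(-\int_0^\tau\varpi/\eps)$, so that
\[
P_1(\tau)=\int_0^\tau\exp\Big(-\int_\sigma^\tau\varpi/\eps\Big)F(\sigma)\,d\sigma .
\]
Integrating by parts on consecutive intervals of length $\eps$ and summing the geometric series gives $|P_1|\le C_*\eps^{0.73}$. This bounds the increments of $P_1$ over times $l\ge\eps$ by $C_*\eps^{0.22}l^{0.51}$. For $l\le\eps$ the same bound follows from the equation. The bound on $\mu$ follows from \eqref{mu} and $|S|\le C_*\eps^{0.498}$.
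\end{proof}

\begin{proposition}\label{approx}
The interface satisfies
\begin{equation}\label{app}
V=-\kappa+\av\kappa-\gamma\big(\CD_\Gamma-\av{\CD_\Gamma}\big)-\frac{A-\pi/2}{|\Gamma|}+E,
\end{equation}
where
\[
E=g-\av g-\Xi+\av\Xi+\frac{\Xi_0+\dot P_0}{|\Gamma|}.
\]
Here $\Xi$ is negligible in $C^1(\bar D)$ and $\Xi_0$ is a negligible scalar.
\end{proposition}

\begin{proof}
In $C^1(\bar D)$ we have $\CT(b)=\CT(Z)+\CT'(Z)[\mu]+\CO(\eps^{1.229})$. The operator $\CT'(Z)$ has norm $\CO(\eps^{0.498})$ and an exponentially decaying memory in $t$. Insert \eqref{mu} and divide by $\eps$.

The term $P_1$ and the error in \eqref{mu} contribute $\CO(\eps^{0.228})$. The term $P_0$ contributes $\CO(\eps^{-0.002}e^{-c_*\tau/\eps})$. Both contributions are negligible. In the remaining term we replace $\chi_\Gamma$ at the earlier time $t-s$ by its value at time $t$. By Lemma \ref{reg} this changes $\chi_\Gamma$ by $\CO(\eps^{1.24}s)$ in $L^1$, which is again negligible. What is left is
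\[
\frac3{\eps|D|}\int_D\chi_\Gamma(x')J(x,x',t)\,dx'=\gamma\CD_\Gamma(x)+\frac3{|D|}\int_D\chi_\Gamma\frac{J-\bar J}\eps\,dx' .
\]
By \eqref{G2} and \eqref{young} we conclude that
\[
\nu/\eps=3\sqrt2\,\mu/\eps+\gamma\CD_\Gamma+\Xi
\]
with $\Xi$ negligible. The first term is constant along $\Gamma$ and drops out of $V-\av V$.

It remains to treat $\av V=\dot A/|\Gamma|$. We have $\dot A=-(A-\pi/2)+\dot P_0+\Xi_0$ with
\[
\Xi_0=\dot P_1+\Big(A-\frac\pi2\Big)-\frac32\frac d{d\tau}\int\chi_\Gamma\bar S .
\]
By Lemma \ref{mass}, $\dot P_1$ is negligible and $A-\pi/2=\CO(\eps^{1/2})$. The increments of $\int\chi_\Gamma\bar S$ over a time $l$ are at most
\[
C_*\eps^{1/2}\min\{l^{0.495},\eps^{-0.76}l\}\le C_*\eps^{0.47}l^{0.51}.
\]
So $\Xi_0$ is negligible.
\end{proof}

\subsection{Interpretation of the result}

\begin{remark}\rm
Fluctuations shift the two bulk phases by $\mp3\sK(Z^2)$. The constraint responds through $\mu$, which thereby becomes correlated with $Z(x)^2$. Since $f$ is odd, the front speed contains no quadratic term, and the correlation is first felt through the cubic term \eqref{T}. It produces a velocity of order $\eps\alpha^4$ in the original time, whereas curvature produces one of order $\eps^2$. The two balance when $\alpha^4\approx\eps$.
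\end{remark}

\begin{remark}\rm
We make no claim about $\gamma>\gamma_0$, or about nonlinearities other than the cubic. The Brownian fluctuations of the droplet's position are of order $\alpha$ on the slow time scale, which is below the accuracy of Theorem \ref{C}.
\end{remark}

\section{Stochastic stability}

\subsection{Local $L^2$-bounds}
Put $w^a=\Phi(\sd,x,t)+b$ and $d=d_\Gamma$. By Lemma \ref{reg}, $d$ is $C^2$ on $\{|d|\le2\eps^{1/2}\}$. Each point $x$ of this set has a unique nearest point on the closed curve, whose angle we call $\theta^*$. We have $|\theta^*-\theta(x)|\le C\rho|d|$.

\begin{lemma}\label{res}
The remainder $v$ satisfies
\[
v_t=\eps^2\Delta v-\big[f(w^a+v+Z_1)-f(w^a)-2Z_1\big]+\eps g(\theta^*)\Phi_z\mathbf 1_{\{|d|\le\eps^{1/2}\}}+R,
\]
where $|R|\le C_*\eps^{1.22}$ in $D$. On $\partial D$ we have $|\partial_nv|\le C_*$.
\end{lemma}

\begin{proof}
Insert $\Phi(\sd,x,t)$ in \eqref{y}. The error in (P1) is $\CO(\eps^{1.245})$. The terms $\eps^2\Delta Z$, $\eps^2\Delta_x\Phi$ and $2\eps^2\nabla_x\Phi_z\cdot\nabla\sd$ are smaller. Where $|d|>\eps^{1/2}$, the derivatives $\Phi_z$ and $\Phi_{zz}$ are exponentially small in $\eps^{-1/2}$, and nothing more is needed.

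Where $|d|\le\eps^{1/2}$ we have $\eps|\nabla\sd|=1$. With $V$ and $\kappa$ evaluated at $\theta^*$,
\[
\sd_t-\eps^2\Delta\sd=-\eps\Big(V+\frac\kappa{1+\kappa d}\Big)=-\eps(V+\kappa)+\CO(\eps^{0.96}|d|).
\]
If $\theta^*\in[0,\pi]$, then \eqref{exact} gives $-\eps(V+\kappa)=\nu(x,t)-\eps g(\theta^*)+\CO(\eps^{0.249}|d|)$.

Otherwise $\theta^*$ lies within $C|d|$ of $0$ or $\pi$, and we compare with its mirror image in $[0,\pi]$. The values of $h,h'',h_\tau$ and $g$ at the two angles agree, and those of $h'$ differ by $\CO(\eps^{-0.02}|d|)$. By \eqref{geom} and Lemma \ref{reg}, the values of $V+\kappa$ differ by $\CO(\eps^{-0.78}|d|)$.

In both cases $\sd_t-\eps^2\Delta\sd=\nu-\eps g(\theta^*)+\CO(\eps^{0.22}|d|)$. This expression is multiplied by $\Phi_z$, and $|d\,\Phi_z|\le C_*\eps$. The bound on $R$ follows.

By (P2), $\partial_nv=-\Phi_z\partial_n\sd$. Let $x\in\partial D$ satisfy $|d|\le2\eps^{1/2}$. Then $x$ is within $C|d|$ of an endpoint of $\Gamma$. The normal line to $\Gamma$ at that endpoint is tangent to $\partial D$, so $x$ is within $Cd^2$ of this line. Along the line $\nabla d$ is constant, and $\nabla d$ has Lipschitz constant $C_*\eps^{-0.02}$. Hence $|\partial_nd|\le C_*|d|$, and so $|\partial_nv|\le C_*$.
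\end{proof}

\begin{proposition}\label{vb}
We have $\|v\|_{\ul}\le C_*\eps$. On each slow-time interval $I$ of length at most one, and for $p\in\{4,400\}$,
\begin{equation}\label{gp}
\|g\|_{L^p(I\times(0,\pi))}\le C_*(\eps^{1/p}+\eps^{0.22}).
\end{equation}
\end{proposition}

\begin{proof}
Fix $x_0\in D$. Put $\omega=\omega_{x_0}$, $\varphi=\omega v$ and $\ell=\operatorname{dist}(x_0,\partial D)$. We test the equation for $v$ with $\omega^2v$. The Laplacian gives $-\eps^2\|\nabla\varphi\|^2+\rho^2\|\varphi\|^2$ and a boundary term. By the trace inequality $\eps\|\varphi\|^2_{L^2(\partial D)}\le C\|\varphi\|_{H^1_\eps}^2$, the boundary term is at most
\[
C_*\eps^2\int_{\partial D}\omega|\varphi|\le C_*\eps^2e^{-\rho\ell/2\eps}\|\varphi\|_{H^1_\eps}.
\]
For the nonlinearity we use the pointwise inequality
\[
\big[f(w^a+v+Z_1)-f(w^a)-2Z_1\big]v\ge f'(w^a)v^2-C|v|^3-C(|Z_1|+|Z_1|^3)|v|-CZ_1^4 ,
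\]
in which $f'(w^a)=f'(U(\sd))+\CO(\eps^{0.249})$. Cover $D$ by cells of size $\eps$ and use the embedding $H^1\subset L^4$ on each. This gives
\[
\int\omega^2|v|^3\le C\|v\|_{\ul}\|\varphi\|_{H^1_\eps}^2\le C\eps^{0.9}\|\varphi\|^2_{H^1_\eps}.
\]
By Lemma \ref{res} and \eqref{G1}, the $L^2$ norms of $\omega R$, $Z_1$ and $Z_1^3$ are $\CO(\eps^{2.22})$. The linear terms together with the feedback are coercive by Lemma \ref{coer}. Therefore
\begin{equation}\label{en}
\frac d{dt}\|\varphi\|^2+c\|\varphi\|_{H^1_\eps}^2\le C_*\big(\eps^{4.44}+\eps^4e^{-\rho\ell/\eps}\big).
\end{equation}
Since $\|\varphi(0)\|\le C_*\eps^2$, we obtain
\[
\eps^{-2}\|\omega_{x_0}v\|\le C_*\big(e^{-ct}+\eps^{0.22}+e^{-\rho\ell/2\eps}\big).
\]
This proves the first claim. The second follows from \eqref{gb}, because $t=\tau/\eps^2$ and $\operatorname{dist}(x(\theta),\partial D)\ge c\min\{\theta,\pi-\theta\}$.
\end{proof}

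\subsection{Long-time stability of the interface}
By \eqref{geom}, equation \eqref{app} can be written as
\begin{equation}\label{sys}
\dot\xi=\hat h_1,\qquad h_\tau=-\CA h+N(\xi,h)+mE,\qquad N=\partial_\theta N_1+N_0 .
\end{equation}
Here $N_1=\int_0^{h'}(\mathsf a(\xi,\theta,h,p)-1)\,dp$. It vanishes at $\theta=0,\pi$ and is extended as an odd function. The term $N_0$ involves only $\xi,h,h'$. Indeed, by the Gauss--Bonnet formula, $\int_\Gamma\kappa$ equals $\pi$ minus the integral of the curvature of $\partial D$ over the base of the droplet.

For a flat boundary and $\gamma=0$, the function $h=0$ is stationary and the linearization there is $-\CA$. So in that case $N_0$ and $N_1$ vanish to second order at $h=0$. Hence, when the norm of $h$ on the right is at most $\rho$,
\begin{equation}\label{N}
|N_1|_{0.99}+|N_0|_0\le C(|h|_{1.99}^2+\delta)+C_*\gamma,\qquad
|N|_{0.5}\le C(|h|_{2.5}^2+\delta)+C_*\gamma .
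\end{equation}
For the same reason, if $\gamma_0$ is small, then on $\{|h|_{1.2}\le C\rho\}$
\begin{equation}\label{Lip}
(\xi,h)\mapsto(N_1,N_0)\ \text{ is $C\rho$-Lipschitz from }\mathbb R\times C^{1.2}\text{ to }C^{0.2}\times C^0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{inv}]
We use the Lyapunov--Perron method for \eqref{sys} with $E=0$. Fix $\xi_0$. Consider the continuous paths $h:(-\infty,0]\to C^{1.2}$ with $|h(\tau)|_{2.5}\le\rho^2$. They form a complete space for the metric $\sup_\tau e^{\tau/2}|h-\tilde h|_{1.2}$. Put $\xi(\tau)=\xi_0+\int_0^\tau\hat h_1$, and map $h$ to
\[
\int_{-\infty}^\tau e^{-(\tau-\sigma)\CA}N(\xi(\sigma),h(\sigma))\,d\sigma .
\]
By \eqref{L2} and \eqref{N} the space is mapped into itself. By \eqref{L2} and \eqref{Lip} the map is a contraction with constant $C\rho$. It is also $C\rho$-Lipschitz in $\xi_0$ and $C_*$-Lipschitz in $\gamma$.

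Let $H_\gamma(\xi_0)$ be the value of the fixed point at $\tau=0$. The three bounds follow, the first from \eqref{N}. By uniqueness the fixed point satisfies $h(\tau)=H_\gamma(\xi(\tau))$ for all $\tau\le0$. Thus the graph of $H_\gamma$ is invariant, and $\dot\xi=c_\gamma(\xi)$ on it. Along these solutions $\dot A=-(A-\pi/2)$, and $A$ is bounded as $\tau\to-\infty$. So $A=\pi/2$, and the solutions solve \eqref{eff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $\CR=\mathcal I(mE)$. Then $h=e^{-\tau\CA}h_0+\mathcal IN+\CR$. By Lemma \ref{conv},
\begin{equation}\label{Rb}
\tn\CR\le C_*(\gamma^{1/2}+\eps^{1/400}),\qquad \sup_\tau|\CR|_{1.2}\le C_*\eps^{1/5}.
\end{equation}
To control increments in time we use, for any $F$,
\begin{equation}\label{incr}
\mathcal IF(\tau')-\mathcal IF(\tau)=(e^{-(\tau'-\tau)\CA}-1)\,\mathcal IF(\tau)+\int_\tau^{\tau'}e^{-(\tau'-\sigma)\CA}F\,d\sigma .
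\end{equation}
We also use $|(e^{-l\CA}-1)\psi|_1\le Cl^{0.495}|\psi|_{1.99}$ and $|e^{-l\CA}\partial_\theta\psi|_1\le Cl^{-0.505}|\psi|_{0.99}$. Together with \eqref{L2} and \eqref{N}, these give
\[
\tn h\le C(\rho^2+\delta)+C_*(\gamma^{1/2}+\eps^{1/400})\le\rho/2 .
\]
Lemma \ref{mass} and Proposition \ref{vb} improve the other two bounds in \eqref{boot}, and Lemma \ref{reg} allows the solution to be continued. Hence $\tau^*=\eps^2T_\eps$. The decomposition $w=\Phi(\sd,x,t)+b+v+Z_1$ now gives $\|w-\chi_\Gamma\|\le C_*\eps^{0.249}$.

Fix $T\le\tau^*$. Let $(\tilde\xi,\tilde h)$ be the solution on the graph of $H_\gamma$ with $\tilde\xi(T)=\xi(T)$, and put
\[
M=\sup_{\sigma\le T}e^{-(T-\sigma)/2}|h(\sigma)-\tilde h(\sigma)|_{1.2}.
\]
Integrating $\dot\xi=\hat h_1$ backwards from $T$ gives $|\xi-\tilde\xi|(\sigma)\le CMe^{(T-\sigma)/2}$. In particular
\[
|h_0-\tilde h(0)|_{1.2}\le|h_0-H_\gamma(\xi_0)|_{1.2}+C\rho Me^{T/2}.
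\]
By \eqref{L2}, \eqref{Lip} and \eqref{Rb},
\[
M\le Ce^{-T/2}|h_0-H_\gamma(\xi_0)|_{1.2}+C\rho M+C_*\eps^{1/5}.
\]
We absorb the term $C\rho M$. Since $|h(T)-H_\gamma(\xi(T))|_{1.2}\le M$ and $\dot\xi=\hat h_1$, the theorem follows.
\end{proof}

\begin{remark}\label{forcing}\rm
The proof is unchanged if \eqref{spde} contains an extra forcing of mean zero and size $\CO_{L^\infty}(\eps^2)$. Such a forcing only adds to $R$ in Lemma \ref{res}.
\end{remark}

\subsection{Long-time stability of $\CM$ in $L^2$ and $H^1_\eps$}
Write $\chi^0(\xi)=\chi_{\Gamma_0(\xi)}$.

\begin{lemma}\label{comp}
\begin{itemize}
\item[(a)] For every $\xi$ there is $\xi'$ with $|\xi'-\xi|\le C\delta$ and $\|u(\xi)-\chi^0(\xi')\|_{L^1}\le C_*\eps^{1/5}$.
\item[(b)] Every $\chi^0(\xi'')$ is within $C_*\eps^{1/5}$ of $\CM$ in $L^1$.
\item[(c)] The curve of $u(\xi)$ in Lemma \ref{acf} equals $\Gamma(\xi',h_0)$, where $|h_0|_{2.5}\le C\delta$ and $|h_0-H_0(\xi')|_{1.2}\le C_*\eps^{1/15}$.
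\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\xi(t)$ solve $\xi_t=\eps^2c^\eps(\xi)$ and reach the given point at the slow time $\log(1/\eps)$. By Lemma \ref{acf} and Remark \ref{forcing}, Theorem \ref{C} applies to $u(\xi(t))$ with $W=0$. This gives $\xi'$. The two droplets are within $C\delta$ in $L^1$ of the unit half-discs centred at $\xi$ and $\xi'$, so $|\xi'-\xi|\le C\delta$.

(b) Let $\mathfrak b(w)$ be the integral of $(1-w)(s-\xi'')\,ds\,dn$ over $|s-\xi''|<3$, $0<n<3$. For $|\xi'-\xi''|\le3/2$, the difference quotients of $\xi'\mapsto\mathfrak b(\chi^0(\xi'))$ lie within $C\rho$ of $\pi$. By (a) and the intermediate value theorem, there is $\xi$ with $|\xi-\xi''|\le1$ and $\mathfrak b(u(\xi))=\mathfrak b(\chi^0(\xi''))$. The corresponding $\xi'$ satisfies $|\xi'-\xi''|\le C_*\eps^{1/5}$, and (b) follows.

(c) Moving the centre of the polar coordinates by at most $C\delta$ preserves the bound $C\delta$ in $C^{2.5}$. By (a), $\|h_0-H_0(\xi')\|_{L^1}\le C_*\eps^{1/5}$. Now use $|\psi|_{1.2}\le C\|\psi\|_{L^1}^{13/35}|\psi|_{2.5}^{22/35}$.
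\end{proof}

The functions in (a) and (b) are uniformly bounded, so their $L^2$ distances are $\CO(\eps^{1/10})$.

\begin{proof}[Proof of Theorem \ref{A}]
Let $\|w(0)-u(\xi)\|\le\eps^2$, so that $\|w(0)-u(\xi)\|_{\ul}\le\eps$. Apply Theorem \ref{C} with the pair $(\xi',h_0)$ of Lemma \ref{comp}(c). By Proposition \ref{inv}, for all $t\le T_\eps$,
\[
|h-H_0(\xi(\tau))|_0\le C_*(\gamma+\eps^{1/15}).
\]
Hence $\|w-\chi^0(\xi(\tau))\|\le C_*(\gamma^{1/2}+\eps^{1/30})$. Lemma \ref{comp}(b) gives the $L^2$ statement.

Now let $W_1=0$ and $t\ge1$. Integrating \eqref{en} in time and in $x_0$ gives $\int_{t-1}^t\eps^2\|\nabla v\|^2\le C_*\eps^2$. Therefore $\int_{t-1}^t\eps^2\|\nabla y\|^2\le C_*\eps$. Test \eqref{y} with $-\Delta y$, and use $f'(w)=3w^2-1$, $\|w\|\le C_*$ and $\|Z\|_{C^2}\le1$. This yields
\[
\frac d{dt}\|\nabla y\|^2\le C\|\nabla y\|^2+C_* .
\]
The uniform Gronwall lemma gives $\eps\|\nabla w(t)\|\le C_*\eps^{1/2}$. The same argument, applied to the approximate solution in Lemma \ref{comp}(a), gives $\eps\|\nabla u(\xi)\|\le C_*\eps^{1/2}$ for every $\xi$. So the $H^1_\eps$ and $L^2$ distances to $\CM$ differ by $\CO(\eps^{1/2})$.
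\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{B}]
Fix any $\xi_*$. Choose a smooth $e$ with mean zero and $\partial_ne=0$, such that $e=s-\xi_*$ on $|s-\xi_*|\le3$, $0\le n\le3$. Then
\[
\CD_\Gamma=\frac{\mathfrak c}{|D|}\Big(\int_D\chi_\Gamma e^2\Big)e^2 .
\]
Put $\mathfrak n=\mathfrak c\,|D|^{-1}(\int_De^2-\pi/4)$, which is positive. Here $\pi/4$ is twice the integral of $(s-\xi_*)^2$ over the flat unit half-disc. In this proof $\CO(\rho)$ and $\CO(\rho^{1/2})$ carry constants depending only on $\Omega$.

Start from $(\xi_0,h_0)=(\xi',h_0)$ as in Lemma \ref{comp}(c). For $\tau\le1$ we have $|\xi-\xi_*|\le C\rho$, so $e^2=\cos^2\theta+\CO(\rho)$ on $\Gamma$. The part of $N$ that contains $\gamma$ is therefore
\[
-m\gamma\big(\CD_\Gamma-\av{\CD_\Gamma}\big)=-\gamma\mathfrak n\big(\tfrac12\cos2\theta+\CO(\rho)\big).
\]
Let $(\tilde\xi,\tilde h)$ be the solution for $\gamma=0$ on the graph of $H_0$ with $\tilde\xi(0)=\xi_0$. Put $M=\sup_{\tau\le1}|h-\tilde h|_{1.2}$, so that $|\xi-\tilde\xi|\le CM$. By \eqref{L2}, \eqref{Lip} and \eqref{Rb},
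\[
\Big|h-\tilde h+\frac{\gamma\mathfrak n}6(1-e^{-3\tau})\cos2\theta\Big|_{1.2}\le C\rho(\gamma\mathfrak n+M)+C_*\eps^{1/15}.
\]
Thus $M\le C\gamma\mathfrak n+C_*\eps^{1/15}$. At $\tau=1$ we obtain, uniformly in $\theta$,
\[
\psi:=h-H_0(\xi)=-\frac{\gamma\mathfrak n}6\big((1-e^{-3})\cos2\theta+\CO(\rho)\big)+\CO(\eps^{1/15}).
\]

We now compare $\Gamma=\Gamma(\xi(1),h(1))$ with an arbitrary curve $\Gamma_0(\xi+\sigma)$. If $|\sigma|>\rho^{1/2}$, then $\|\chi_\Gamma-\chi^0(\xi+\sigma)\|_{L^1}\ge c\rho^{1/2}$. If $|\sigma|\le\rho^{1/2}$, then in the coordinates centred at $\xi$ the curve $\Gamma_0(\xi+\sigma)$ is the graph of $H_0(\xi)+\sigma(\cos\theta+\CO(\rho^{1/2}))$. Since $\cos\theta$ and $\cos2\theta$ are linearly independent and $\rho$ is small,
\[
\|\chi_\Gamma-\chi^0(\xi+\sigma)\|_{L^1}\ge c\,\big\|\psi-\sigma\big(\cos\theta+\CO(\rho^{1/2})\big)\big\|_{L^1}\ge c\,\gamma\mathfrak n-C_*\eps^{1/15}.
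\]
For functions with values $\pm1$, the squared $L^2$ distance is twice the $L^1$ distance. Theorem \ref{C} and Lemma \ref{comp}(a) complete the proof.
\end{proof}

\section{Estimates}
It remains to prove the three lemmas quoted above. The first contains all the probability that we use.

\begin{lemma}\label{gauss}
With probability at least $1-1/T_\eps$, the statements \eqref{G1} and \eqref{G2} hold up to time $T_\eps$.
\end{lemma}

\begin{proof}
Recall that $\alpha\le\eps^{1/4}$. The factorization method \cite[Chapter 5]{DPZ} gives, uniformly in $j\in\mathbb N$,
\[
\mathbb E\sup_{[j,j+1]}\|Z\|_{H^4}\le C_*\eps^{1/4},\qquad
\mathbb E\sup_{[j,j+1]}\|(1-\eps^2\Delta)^{2/5}Z_1\|\le C_*\eps^{9/4}.
\]
By Gaussian concentration, either supremum exceeds its bound by the factor $\eps^{-0.001}$ with probability at most $C\exp(-c\,\eps^{-0.002})$. The rescaled embedding $H^{4/5}\subset L^6$ then gives \eqref{G1} on $[j,j+1]$.

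Let $F$ be one of $Z$, $S$, $\CT(Z)$, $J-\bar J$. We regard it as taking values in the algebra $H^4(D)$, or in the Hilbert tensor product $H^4\otimes H^4$. Extend $Z$ by zero to negative times. Then $F$ is a constant plus finitely many terms
\[
\int\mathcal B\big(Z(t-s_1),\dots,Z(t-s_i)\big)\,\mathsf m(ds),\qquad i\le4,
\]
where $\mathcal B$ is a bounded multilinear map and $\mathsf m$ is a finite measure with an exponential tail. If $Z$ is replaced by the stationary process, $F$ has mean zero. This follows from oddness for $Z$ and $\CT(Z)$, and from Lemma \ref{mean} for the other two.

For $t''\ge t$, the variable $Z(t'')-e^{-2(t''-t)}Z(t)$ is independent of $\mathcal F_t$, and the same decomposition holds for the stationary process. Split the integrals according to whether all $s_i\le(t'-t)/2$. We obtain
\[
\big(\mathbb E\|\mathbb E[F(t')\mid\mathcal F_t]\|^2\big)^{1/2}\le C_*\alpha\,e^{-c(t'-t)}.
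\]
Hence $\mathbb E\|\int_t^{t'}F\|^2\le C_*\alpha^2|t'-t|$.

This integral is a Hilbert-valued Gaussian polynomial of degree at most four. By hypercontractivity \cite{J}, its norm exceeds $\eps^{-0.004}$ times its root mean square with probability at most $C\exp(-c\,\eps^{-0.002})$. Take the union of all the exceptional events over integers $j,t,t'\le T_\eps+1$. It has probability at most $1/T_\eps$.

Outside this union, \eqref{G1} gives $\|F\|\le C_*\eps^{0.249}$. So for all real $t,t'\le T_\eps$,
\[
\Big\|\int_t^{t'}F\,dt\Big\|\le C_*\eps^{0.246}\min\{|t'-t|,|t'-t|^{1/2}\}\le C_*\eps^{0.246}|t'-t|^{0.51}.
\]
In slow time this reads $\|\int_\tau^{\tau'}F/\eps\,d\tau\|\le C_*\eps^{0.226}|\tau'-\tau|^{0.51}$, which gives \eqref{G2}.
\end{proof}

\begin{lemma}\label{coer}
On $[0,\tau^*)$, for $\omega=\omega_{x_0}$ and $\varphi=\omega v$,
\[
\int_D\big(\eps^2|\nabla\varphi|^2+f'(U(\sd))\varphi^2\big)+\int_{|d|\le\eps^{1/2}}\omega^2v\,(\Theta*\Pi v)(\theta^*)\,\Phi_z\ge c\|\varphi\|_{H^1_\eps}^2 .
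\]
\end{lemma}

\begin{proof}
In this proof the constants in $\CO(\rho)$ depend only on $\Omega$. On the layer $|z|\le2\eps^{-1/2}$ we have $d/\eps=z(1+\CO(\rho))$. It follows that
\begin{gather*}
dx=\eps(1+\CO(\rho))\,dz\,d\theta,\qquad \eps^2|\nabla\varphi|^2\ge(1-C\rho)\varphi_z^2,\qquad f'(U(\sd))=f'(U(z))+\CO(\rho),\\
\Phi_z\mathbf 1_{\{|d|\le\eps^{1/2}\}}=\zeta(\eps^{1/2}z)U'(z)+\CO(\rho e^{-|z|/3}).
\end{gather*}
Let $Q$ be the first integral in the lemma plus $\eps\|\Pi\varphi\|_{L^2(0,\pi)}^2$. Localize with $\zeta(\eps^{1/2}z)$ and $(1-\zeta^2)^{1/2}$, at a cost $C\eps\|\varphi\|^2$. On the support of the second function $f'(U(\sd))\ge1$. To $\psi=\zeta\varphi$ we apply, on each ray, the spectral gap inequality
\[
\int\big(\psi'^2+f'(U)\psi^2\big)\,dz+(\psi,U')^2\ge c\int\psi^2\,dz .
\]
This gives $Q\ge c\|\varphi\|^2-C\rho\|\varphi\|^2_{H^1_\eps}$. Also $Q\ge\eps^2\|\nabla\varphi\|^2-\|\varphi\|^2$. A convex combination of the two bounds gives $Q\ge c\|\varphi\|_{H^1_\eps}^2$.

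It remains to show that the second integral in the lemma differs from $\eps\|\Pi\varphi\|^2$ by at most $C\rho\|\varphi\|^2_{H^1_\eps}$. At the point $x=(z,\theta)$, the quantity $\omega(x)(\Theta*\Pi v)(\theta^*)$ is an average, over shifts $|s|\le s_z:=C\rho\eps(1+|z|)$, of
\[
\int\frac{\omega(z,\theta)}{\omega(z',\theta+s)}\,\varphi(z',\theta+s)\,\zeta(\eps^{1/2}z')U'(z')\,dz' .
\]
The ratio of weights is $1+\CO(\rho e^{(|z|+|z'|)/10})$. So this average differs from $\Pi\varphi(\theta)$ by at most
\[
Ce^{|z|/10}\int_{|z'|\le2\eps^{-1/2}}e^{-|z'|}\Big(\rho|\varphi(z',\theta)|+\int_{|s|\le s_z}|\partial_\theta\varphi(z',\theta+s)|\,ds\Big)dz' .
\]
The $L^2(d\theta)$ norm of this expression is at most $C\rho(1+|z|)e^{|z|/10}\eps^{-1/2}\|\varphi\|_{H^1_\eps}$. Multiply by $|\varphi|e^{-|z|/3}$ and integrate against $\eps\,dz\,d\theta$. The result is at most $C\rho\|\varphi\|^2_{H^1_\eps}$. The errors in the Jacobian and in $\Phi_z$ are of the same order.
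\end{proof}

\begin{lemma}\label{conv}
On $[0,\tau^*)$ the function $\CR=\mathcal I(mE)$ satisfies \eqref{Rb}.
\end{lemma}

\begin{proof}
By \eqref{incr}, a bound for $\tn\CR$ follows from two estimates. One is for $|\CR|_{1.99}$. The other is for $l^{-0.495}$ times the $C^1$ norm of the last integral in \eqref{incr}, where $l=\tau'-\tau$. Times $\sigma\le\tau-1$ are split into unit intervals and summed using the exponential factor in \eqref{L1}. We treat the three parts of $E$ in turn.

\emph{The negligible terms.} These have the form $B(\sigma)F(\sigma)$ with $F$ negligible. Here $B$ is either $\psi\mapsto m(\psi-\av\psi)|_\Gamma$ or multiplication by $m/|\Gamma|$. By \eqref{boot}, $B$ is bounded with values in $C^{0.99}$, and is $0.495$-H\"older in time with values in $C^0$.

Let $a\in\{1,\,1.99\}$ and consider a block $l_j\le\tau-\sigma\le2l_j$, where $l_j=2^{-j}$. By \eqref{L1}, the operator $e^{-(\tau-\sigma)\CA}B(\sigma)$, with values in $C^a$, has norm at most $C_*l_j^{-(a-0.99)/2}$. Its $0.495$-H\"older seminorm in $\sigma$ is at most $C_*l_j^{-a/2}$. By \eqref{young} the block contributes at most
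\[
C_*\eps^{0.22}\,l_j^{\,0.51-(a-0.99)/2}.
\]
The exponent is $0.01$ for $a=1.99$ and $0.505$ for $a=1$. Summing over the blocks bounds this part of $\tn\CR$, and hence of $|\CR|_{1.2}$, by $C_*\eps^{0.22}$.

\emph{The feedback.} The function $m(g-\av g)$ satisfies \eqref{gp}. We use the $L^p$ bound in \eqref{L1} and H\"older's inequality in time. The $C^a$ norm of an integral over a time $l\le1$ is then at most
\[
C_*\,l^{(2-a-3/p)/2}\,(\eps^{1/p}+\eps^{0.22}),\qquad\text{provided }a+3/p<2 .
\]
Taking $p=400$ and $a\in\{1,\,1.99\}$ bounds this part of $\tn\CR$ by $C_*\eps^{1/400}$. Taking $p=4$ and $a=1.2$ bounds its $C^{1.2}$ norm by $C_*\eps^{0.22}$.

\emph{The initial layer.} By Lemma \ref{mass},
\[
\big|m\dot P_0/|\Gamma|\big|_{0.99}\le C_*(\alpha^2+\eps)\,\eps^{-1}e^{-c_*\sigma/\eps}.
\]
For $0<a<1$ we have $\int_0^\tau(\tau-\sigma)^{-a}\eps^{-1}e^{-c_*\sigma/\eps}\,d\sigma\le C_*\eps^{-a}$. With $a=1/2$, \eqref{L1} bounds this part of $\tn\CR$ by
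\[
C_*(\alpha^2+\eps)\eps^{-1/2}=C_*(\gamma^{1/2}+\eps^{1/2}).
\]
For the increment in time we use here that $(\tau'-\sigma)^{-0.005}\le l^{0.495}(\tau'-\sigma)^{-1/2}$ on $[\tau,\tau']$. With $a=0.105$, the $C^{1.2}$ norm is at most $C_*\eps^{0.395}$.

Adding the three parts proves \eqref{Rb}.
\end{proof}

\end{document}
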